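# Which Complex Surfaces Have Cohomology Chambers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodie and Constantin showed that on toric, generalised del Pezzo and K3 surfaces the zeroth cohomology of line bundles obeys one index formula in each Zariski chamber. Constantin, Lukas and Sheridan extended this to varieties of klt Calabi–Yau type. For surfaces we give conditions that are both necessary and sufficient. On any smooth complex projective surface, if $h^0$ is quasi-polynomial in each Zariski chamber, then it equals the index of the round-down of the positive part. We determine all surfaces with pseudo-effective anti-canonical divisor $-K$ on which this happens, and many of them are not of klt Calabi–Yau type. Pseudo-effectivity of $-K$ is itself forced when the Picard number is at least four and nef and big divisors are semi-ample, and neither hypothesis can be dropped. For Mori dream surfaces we obtain the exact converse of the theorem of Constantin, Lukas and Sheridan, and we show that this converse fails for three-folds.

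## 1 Introduction and Summary

The massless spectrum of a string compactification is counted by bundle cohomology, so a closed formula for line bundle cohomology replaces a long computation by a substitution. Many such formulae were first found empirically. They share a common shape: the Picard group splits into cones, and in each cone the cohomology is a quasi-polynomial.

Brodie and Constantin [1] explained this for three classes of surfaces. If $D=P+N$ is a Zariski decomposition, then $h^0(D)$ is the index of $\lfloor P\rfloor$ on a toric surface. It is the index of $\lceil P\rceil$ on a generalised del Pezzo surface and, for big $D$, on a K3 surface. The Zariski chambers of Bauer, Küronya and Szemberg [2] thereby become *cohomology chambers*. The strongest extension known to us is due to Constantin, Lukas and Sheridan [3]. In any dimension, they prove that $h^0$ is quasi-polynomial on the Mori chambers of the big cone for varieties of klt Calabi–Yau type, and on those of the effective cone for varieties of Fano type.

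These are all sufficient conditions, supplied by a vanishing theorem. Ref. [1] asks what happens on other surfaces, and expects that no general statement is possible. We show that the existence of a formula is restrictive enough to fix the formula and, to a large extent, the surface.

### 1.1 Simple example

Blow up $\mathbb P^2$ at twelve points of a smooth cubic. The strict transform $E$ of the cubic is anti-canonical, and $E^2=-3$.

Suppose first that the points are cut out by a smooth quartic. Its strict transform $L$ is nef, big and trivial on $E$, and so $h^0(nL)$ exceeds the index for large $n$. By Serre vanishing, the index is the only quasi-polynomial that could describe $h^0$ on the nef cone. Hence the nef cone is not a cohomology chamber.

Suppose instead that the points are very general on the cubic. The surface is again not of klt Calabi–Yau type, and $E$ cannot even be contracted projectively. Nevertheless, we will see that $h^0(D)=\operatorname{ind}(\lfloor P\rfloor)$ for every big $D$.

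### 1.2 Summary of results

Let $S$ be a smooth complex projective surface, with canonical divisor $K$, Picard number $\rho$ and irregularity $q$. We say that $S$ has **property (Q)** if $h^0$ is a quasi-polynomial on each Zariski chamber of the big cone.

**Theorem A.** *The surface $S$ has property (Q) if and only if every big divisor $D=P+N$ satisfies*
$$h^0(D)=\operatorname{ind}(\lfloor P\rfloor).\tag{1.1}$$

The curve $E$ in the second half of the example is the one in Zariski's construction of a section ring that is not finitely generated [4]. We therefore make the following definition.

**Definition.** A *Zariski cycle* is a reduced connected curve $E\subset S$ with negative definite intersection matrix and $\omega_E\cong\mathcal O_E$, such that no nef and big line bundle on $S$ is trivial on $E$.

A surface whose nef and big divisors are semi-ample has no Zariski cycle (see Section 2).

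**Theorem B.** *Suppose that $-K$ is pseudo-effective, with Zariski decomposition $-K=P_0+\Delta$. Then $S$ has property (Q) if and only if either $\lfloor\Delta\rfloor=0$ or $|-K|$ contains a Zariski cycle.*

**Theorem C.** *Suppose that $-K$ is not pseudo-effective. Then property (Q) fails in each of the following cases.*

1. *$S$ is of general type.*
2. *Every nef divisor is numerically equivalent to a semi-ample one.*
3. *$S$ has no Zariski cycle, and either $\rho\ge4$ or $\kappa(S)=-\infty$.*

Case 3 is sharp. We give surfaces with property (Q) and $-K$ not pseudo-effective which have $\rho=3$ and no Zariski cycle, and others with arbitrarily large $\rho$.

**Theorem D.** *A smooth Mori dream surface has property (Q) if and only if it is of klt Calabi–Yau type. Its function $h^0$ is quasi-polynomial on every closed Mori chamber if and only if it is of Fano type. Both statements fail for smooth three-folds.*

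The sufficiency in Theorem B rests on Sakai's vanishing theorem [5]. For nef divisors on anti-canonical rational surfaces, the cohomology was determined by Harbourne [6]. The condition $\lfloor\Delta\rfloor=0$ appears in the criterion of Hwang and Park for Fano type [7] and in the theory of potentially klt pairs of Choi and Park [8]. Along a single ray, $h^0(nD)$ is eventually quasi-polynomial for every effective $D$, by Zariski [4] and Cutkosky and Srinivas [9]. Our results concern exact formulae on whole chambers.

## 2 Zariski decomposition and Zariski chambers

**Basic notions**

Divisors are integral unless stated otherwise, and $\equiv$ denotes numerical equivalence. The index is
$$\operatorname{ind}(D)=\operatorname{ind}(\mathcal O_S)+\tfrac12D\cdot(D-K).$$
A pseudo-effective $\mathbb Q$-divisor has a unique Zariski decomposition $D=P+N$ [4, 10]. Here $P$ is nef, $N\ge0$ has negative definite support, and $P$ is orthogonal to each component of $N$. The negative part is *minimal*: if $\Xi\ge0$ and $D-\Xi$ is nef, then $N\le\Xi$. For integral $D$, every member of $|D|$ contains $\lceil N\rceil$, so
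$$h^0(D)=h^0(M)\quad\text{whenever }\lfloor P\rfloor\le M\le D.\tag{2.1}$$

The following vanishing theorem needs no normal crossing hypothesis.

**Theorem (Sakai [5]).** *If $M$ is a nef and big $\mathbb Q$-divisor on $S$, then $H^i(K+\lceil M\rceil)=0$ for $i>0$.*

We also use an elementary fact about reduced connected curves: a line bundle of degree $\le0$ on every component has a non-zero section only if it is trivial.

**Negative sets**

A *negative set* is a set $R=\{C_1,\dots,C_r\}$ of irreducible curves, possibly empty, with negative definite intersection matrix. The matrix $G=-(C_i\cdot C_j)^{-1}$ is positive definite and has non-negative entries. The divisors $C_i^\vee=\sum_jG_{ij}C_j$ satisfy $C_i^\vee\cdot C_j=-\delta_{ij}$, and
$$D_R=D+\sum_i(D\cdot C_i^\vee)\,C_i$$
is orthogonal to $R$. Fix an ample divisor $A$, and let $H_R$ be a positive multiple of $A_R$ that is integral.

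**Lemma 2.1.** *The divisor $H=H_R$ is nef and big. Let $M$ be a $\mathbb Q$-divisor and $n\gg0$.*

1. *$M+nH$ is big, and its negative part is supported in $R$ and independent of $n$.*
2. *If $M\cdot C\ge0$ for all $C\in R$, then $M+nH$ is nef.*

*Proof.* Both $H$ and $M+nH$ are sums of an ample $\mathbb Q$-divisor and an effective one supported in $R$. They are therefore big, and their nefness need only be tested on $R$. Minimality gives the statement on the support. Adding $H$ does not change a negative part supported in $R$. ∎

If $R$ is the set of components of a Zariski cycle $E$, then $H_R$ is not numerically equivalent to a semi-ample divisor. Indeed, a base-point-free bundle of degree zero on $E$ is trivial there.

Write $K_R=K+\sum_{C\in R}b_CC$. We call $R$ *log terminal* if all $b_C<1$ and every reduced connected curve supported in $R$ has arithmetic genus zero. The second condition says that $R$ consists of trees of smooth rational curves with normal crossings.

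**Zariski chambers**

The Zariski chamber $\Sigma_R\subset\operatorname{Pic}(S)$ consists of the big classes whose negative part has support $R$. We define $\widehat\Sigma_R$ in the same way with pseudo-effective classes. On both sets $P=D_R$.

A *quasi-polynomial* is a function on $\operatorname{Pic}(S)$ that is polynomial in the numerical class on each coset of some subgroup of finite index. The fractional part $\{D_R\}$ is constant on the cosets of such a subgroup. Hence:

(∗) If $M(D)$ is an integral divisor and $M(D)-D_R$ depends only on $\{D_R\}$, then $\operatorname{ind}(M(D))$ is a quasi-polynomial in $D$.

Property (Q) is inherited by smooth blow-downs. This is because pullback preserves $h^0$ and sends each chamber into a single chamber.

## 3 Cohomology chambers

### 3.1 The only possible formula

The first step is to make one coefficient of $P$ integral without changing $\lfloor P\rfloor$.

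**Lemma 3.1.** *Let $P$ be a $\mathbb Q$-divisor whose fractional part has as its support a non-empty negative set $R$ orthogonal to $P$. Then there is a $\mathbb Q$-divisor $P'$ with the following properties.*

- *$\lfloor P'\rfloor=\lfloor P\rfloor$, and $\{P'\}$ is supported on a proper subset of $R$.*
- *$P'\cdot C\ge0$ for all $C\in R$, with equality for the components of $\{P'\}$.*

*Proof.* Write $\{P\}=\sum x_jC_j$. Choose $i$ minimising $x_i/\sqrt{G_{ii}}$, and set
$$P'=P-\frac{x_i}{G_{ii}}\,C_i^\vee .$$
By the Cauchy–Schwarz inequality,
$$0\le x_i\frac{G_{ij}}{G_{ii}}\le x_i\sqrt{\frac{G_{jj}}{G_{ii}}}\le x_j .$$
So the round-down is unchanged, and the coefficient of $C_i$ becomes integral. Finally, $P'\cdot C_i>0$ and $P'\cdot C_j=0$ for $j\ne i$. ∎

**Proof of Theorem A.** Formula (1.1) implies (Q) by (∗). Conversely, assume (Q). Call a nef and big $\mathbb Q$-divisor $P$ *admissible* if it is orthogonal to every component of $\{P\}$. Positive parts of big divisors are admissible. By (2.1), it suffices to show that $h^0(L)=\operatorname{ind}(L)$ whenever $L=\lfloor P\rfloor$ with $P$ admissible.

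The support $R$ of $\{P\}$ is a negative set by the Hodge index theorem, and we induct on its size. Put $H=H_R$. We claim that
$$h^0(L+nH)=\operatorname{ind}(L+nH)\qquad(n\gg0).\tag{3.1}$$
If $R$ is empty, this is Serre vanishing. Otherwise Lemmas 3.1 and 2.1 show that $P'+nH$ is admissible for $n\gg0$. It has fewer fractional components than $P$, and its round-down is $L+nH$. So the induction hypothesis gives (3.1).

For every $n\ge0$, the divisor $\lceil P\rceil+nH$ lies in $\Sigma_R$ and has positive part $P+nH$. By (Q) and (2.1), there is an $m>0$ such that $h^0(L+nH)$ is a polynomial in $n$ for $n=0,m,2m,\dots$. The right-hand side of (3.1) is also a polynomial. Hence (3.1) holds at $n=0$. ∎

**Corollary 3.2.** *The function $h^0$ is quasi-polynomial on every $\widehat\Sigma_R$ if and only if (1.1) holds for all pseudo-effective $D$.*

*Proof.* One direction is (∗). For the other, let $D\in\widehat\Sigma_R$. Then $D+nH_R\in\Sigma_R$ for $n\ge1$. Apply Theorem A and extrapolate to $n=0$ as above. ∎

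### 3.2 Constraints on negative curves

**Proposition 3.3.** *If $S$ has property (Q), then every negative set $R$ either is log terminal or contains the components of a Zariski cycle.*

*Proof.* Let $H$ be nef and big, and let $L$ be a divisor satisfying (3.1). For any curve $Z$ and $n\gg0$, Serre duality gives $h^2(L+nH)=h^2(L+nH-Z)=0$. So $h^1(L+nH)=0$, and the restriction sequence gives
$$H^1\big(Z,\mathcal O_Z(L+nH)\big)=0\qquad(n\gg0).\tag{3.2}$$

By Theorem A we may take $L=0$ and $H=H_R$. For a reduced connected curve $Z$ supported in $R$, this gives $1-p_a(Z)=h^0(\mathcal O_Z(nH))\ge0$.

Suppose that some such curve has arithmetic genus one, and let $E$ be a minimal one. If $E$ is reducible, each component $C$ is smooth and rational. Moreover $C\cdot(E-C)\ge2$, since otherwise $E-C$ would be connected of genus one. In all cases the numbers $(K+E)\cdot C$ are non-negative and sum to zero, so they vanish. As $h^0(\omega_E)=1$, we get $\omega_E\cong\mathcal O_E$. A nef and big divisor trivial on $E$ would violate (3.2) with $L=0$ and $Z=E$. Thus $E$ is a Zariski cycle.

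Suppose now that all these curves have genus zero. Put $H=H_R$ and
$$D=K+\sum_{C\in R}C+nH=P+N,\qquad n\gg0 .$$
By Lemma 2.1, $N$ is supported in $R$ and independent of $n$. Let $Z$ be the sum of the curves of $R$ that do not occur in $N$. Then
$$\lfloor P\rfloor=K+Z-W+nH,$$
where $W\ge0$ has no component in common with $Z$. By Theorem A, $L=K+Z-W$ satisfies (3.1).

Assume $Z\neq0$, and let $Z_0$ be a connected component. The bundle $H$ is trivial on $Z_0$, because $p_a(Z_0)=0$. So the group (3.2) for $Z_0$ is $H^1(\omega_{Z_0}(-W))$. This is dual to $H^0(\mathcal O_{Z_0}(W))\ne0$, a contradiction.

Hence $N$ has support $R$. Then $P=K_R+nH$ and $N=\sum(1-b_C)C$, so all $b_C<1$. ∎

## 4 Surfaces with pseudo-effective anti-canonical divisor

Throughout this section $-K=P_0+\Delta$ is the Zariski decomposition.

**Proposition 4.1.** *If $\lfloor\Delta\rfloor=0$, then every big $D$ satisfies*
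$$h^0(D)=\operatorname{ind}(\lceil P-\Delta\rceil)=\operatorname{ind}(\lfloor P\rfloor).$$
*If moreover $-K$ is big, this holds for every pseudo-effective $D$.*

*Proof.* In both cases $P+P_0$ is nef and big. So $M=\lceil P-\Delta\rceil=K+\lceil P+P_0\rceil$ has no higher cohomology. Since $\lfloor\Delta\rfloor=0$, we have $\lfloor P\rfloor\le M\le\lceil P\rceil\le D$, and (2.1) gives the first equality. The second follows from (∗), Theorem A and Corollary 3.2. ∎

This contains the three index formulae of Ref. [1], and shows that the round-down serves in all three cases.

**Proposition 4.2.** *If $|-K|$ contains a Zariski cycle $E$, then $S$ has property (Q).*

*Proof.* Take $K=-E$, and let $D=P+N$ be big. Let $E_0$ be the sum of the components of $E$ that do not occur in $\{P\}$. Set
$$M=K+\lceil P\rceil+E_0 .$$
This rounds $P$ down along $E$ and up elsewhere, so $h^0(D)=h^0(M)$. Consider the sequence
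$$0\to\mathcal O_S(K+\lceil P\rceil)\to\mathcal O_S(M)\to\omega_{E_0}(\lceil P\rceil)\to0 .$$
Sakai's theorem and duality give $h^2(M)=0$ and $h^1(M)=h^0(\mathcal O_{E_0}(-\lceil P\rceil))$. Each component $C$ of $E_0$ satisfies
$$\lceil P\rceil\cdot C=P\cdot C+(\lceil P\rceil-P)\cdot C,$$
and both terms are non-negative.

If $h^1(M)\ne0$, then $\lceil P\rceil$ is trivial on some connected component of $E_0$. That component is disjoint from the support of $\{P\}$, which contains $E-E_0$. Since $E$ is connected, the component is all of $E$. An integral multiple of $P$ is then nef, big and trivial on $E$, which is excluded. Hence $h^0(D)=\operatorname{ind}(M)$, and (∗) applies. ∎

**Proof of Theorem B.** It remains to prove necessity. Assume (Q) and $\lfloor\Delta\rfloor\ne0$, and let $R$ be the support of $\Delta$. Since $K_R=K+\Delta$, the set $R$ is not log terminal. By Proposition 3.3 it contains a Zariski cycle $E$.

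Write $\Delta=\Delta_E+\Delta'$, where $\Delta_E$ is the part supported on $E$. For each component $C$ of $E$ we have $(K+\Delta)\cdot C=(K+E)\cdot C=0$, and so
$$(\Delta_E-E)\cdot C=-\Delta'\cdot C\le0 .$$
The matrix $G$ of $E$ has non-negative entries, so $\Delta_E\ge E$. Hence $-(K+E)=P_0+\Delta-E$ is pseudo-effective.

The class $-K$ is pseudo-effective and numerically non-zero, so $\kappa(S)=-\infty$. Suppose $q>0$, so that $S$ is ruled over a curve $B$ of positive genus. The curve $E$ has arithmetic genus one and cannot lie in a fibre. Some component therefore dominates $B$, which forces $E$ to be a smooth elliptic curve. Then $\operatorname{Pic}^0(B)\to\operatorname{Pic}^0(E)$ is surjective. A numerically trivial twist of $H_R$ is thus trivial on $E$, a contradiction.

So $S$ is rational, and Riemann–Roch gives $h^0(K+E)\ge1$. An effective divisor whose negative is pseudo-effective is zero. Hence $E\in|-K|$. ∎

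**Examples**

The blow-up of $\mathbb P^2$ at nine very general points has $\Delta=0$. For the blow-up at $r\ge10$ very general points of a smooth cubic $E$, the map $\operatorname{Pic}(S)\to\operatorname{Pic}(E)$ is injective, so $E$ is an anti-canonical Zariski cycle. Formula (1.1) holds on all these surfaces. None is of klt Calabi–Yau type, since the cubic is the only effective $\mathbb Q$-divisor numerically equivalent to $-K$.

**Remark 4.3.** When $\lfloor\Delta\rfloor=0$, the round-up formula $h^0(D)=\operatorname{ind}(\lceil P\rceil)$ of Ref. [1] holds for all big $D$ exactly when $-K$ is nef. One direction is Proposition 4.1. Conversely, if $\Delta\ne0$ then $K\cdot\Delta=-\Delta^2>0$, so some component $C$ has $K\cdot C>0$. Also $(K+C)\cdot C=(C-\Delta)\cdot C<0$. So $C$ is smooth and rational, with $C^2\le-3$. For $D=K+C+nH_{\{C\}}$ and $n\gg0$, we get $\lceil P\rceil=D$ and $\lfloor P\rfloor=D-C$. The two indices differ by $D\cdot C+1=-1$.

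## 5 The remaining surfaces

If $-K$ is not pseudo-effective, then $K$ is positive on some extremal ray of the nef cone. We show that property (Q) leaves very little room for such a ray.

### 5.1 Three obstructions

In this subsection $S$ has property (Q), and hence satisfies (1.1).

**Lemma 5.1.** *There is no fibration $f:S\to B$ whose general fibre $F$ has $K\cdot F>0$.*

*Proof.* Suppose there is one, and let $g$ be the genus of $F$. The bundle $f_*\omega_S$ has rank $g$, so $h^0(K+nF)=gn+O(1)$ as $n\to\infty$.

For large $n$ the divisor $K+nF$ is big. By minimality its negative part does not increase with $n$, so the round-up of that part is eventually a fixed divisor $W\ge0$. Formula (1.1) gives
$$h^0(K+nF)=\operatorname{ind}(K+nF-W)=(g-1-W\cdot F)\,n+O(1),$$
a contradiction. ∎

**Lemma 5.2.** *If $R$ is log terminal, possibly empty, then $K_R$ is not both nef and big.*

*Proof.* Suppose it is. Contract $(-1)$-curves in $R$ successively. This preserves (Q), the nefness and bigness of $K_R$, the rationality of the curves, and the remaining coefficients $b_C$. We may therefore assume $K\cdot C\ge0$ on $R$, so that $0\le b_C<1$.

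Then $K_R$ is the positive part of $\lceil K_R\rceil$, and $\lfloor K_R\rfloor=K$. Formula (1.1) gives $h^0(K)=\operatorname{ind}(K)$, that is, $q=1$. The curves of $R$ lie in fibres of the Albanese fibration. Its general fibre thus has $K\cdot F=K_R\cdot F>0$, contrary to Lemma 5.1. ∎

Let $\Lambda$ be the lattice of numerical classes of divisors, and let $\Lambda^*\subset\Lambda_{\mathbb Q}$ be its dual.

**Lemma 5.3.** *Let $\eta$ be a real nef class with $\eta^2=0$ and $K\cdot\eta>0$. Then some positive multiple $\eta'$ of $\eta$ lies in $\Lambda^*$ and satisfies $K\cdot\eta'\le2$.*

*Proof.* Let $D$ be a divisor with $D\cdot\eta>0$. For large $t_0$ the class $D+t_0\eta$ is big. Write it as $A'+\Xi$, with $A'$ an ample real class and $\Xi$ an effective $\mathbb Q$-divisor.

By Dirichlet approximation there are classes $t_k\eta+\epsilon_k\in\Lambda$ with $t_k\to\infty$ and $\epsilon_k\to0$. Choose divisors $D_k\equiv D+t_k\eta+\epsilon_k$. For large $k$ the class $D_k-\Xi$ is ample. So $D_k$ is big, and the round-up $W_k$ of its negative part satisfies $0\le W_k\le\lceil\Xi\rceil$. By (1.1),
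$$0\le\operatorname{ind}(D_k-W_k)=t_k\big(D-W_k+\epsilon_k-\tfrac12K\big)\cdot\eta+O(1).$$
Since $W_k\cdot\eta\ge0$, it follows that $D\cdot\eta\ge\frac12K\cdot\eta$.

The subgroup $\Lambda\cdot\eta\subset\mathbb R$ is therefore equal to $d\,\mathbb Z$ for some $d\ge\frac12K\cdot\eta$. Take $\eta'=\eta/d$. ∎

### 5.2 Configurations of fibre type

Call an effective divisor $Z=\sum_{i=1}^na_iC_i$, with all $a_i>0$, *of fibre type* if it is connected and $Z\cdot C_i=0$ for all $i$. By Zariski's lemma, every proper subset of its components is a negative set.

**Lemma 5.4.** *If $n\ge3$ and all these proper subsets are log terminal, then $K\cdot Z\le0$.*

*Proof.* The components are smooth and rational, and any two have intersection number at most one. Suppose the dual graph contains a cycle. A shortest cycle has positive arithmetic genus, so it involves every component and is the whole graph. Then $(K+Z_{\rm red})\cdot C_i=0$ for all $i$, and $K\cdot Z=0$.

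For trees we prove the inequality for all $n\ge1$, by induction. If $n=1$, then $K\cdot Z=-2a_1$. If $n\ge2$, put $e_i=-C_i^2\ge1$. There are three cases.

*A $(-1)$-curve has at most two neighbours.* Contract it. Then $Z$ is the pullback of a tree of fibre type with the same value of $K\cdot Z$. A proper subset of the new tree is the image of a proper subset containing the contracted curve, and the coefficients $b_C$ agree. So the induction hypothesis applies.

*A $(-1)$-curve $C$ has neighbours $C_1,C_2,C_3$.* The divisor $K+2C+C_1+C_2+C_3$ is orthogonal to these four curves. They cannot form a proper subset, since it would have $b_C=2$. So they are all the components, and $K\cdot Z=0$.

*All $e_i\ge2$.* The graph is not an ADE diagram, as the intersection matrix would then be negative definite. It therefore contains an affine diagram $\Gamma$. Let $\delta=\sum_\Gamma m_iC_i$, where the $m_i>0$ are the coefficients of the null root. Then $\delta\cdot C_i=(2-e_i)m_i$ on $\Gamma$. If $\Gamma$ were proper, we would have
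$$0=K_\Gamma\cdot\delta=\sum_\Gamma m_i(e_i-2)(1-b_{C_i}).$$
This forces $e_i=2$ on $\Gamma$, and then $\delta^2=0$, which is impossible on a negative set. So $\Gamma$ is the whole graph. Now $0=Z\cdot\delta=\sum a_im_i(2-e_i)$ gives $e_i=2$ for all $i$, and $K\cdot Z=0$. ∎

### 5.3 Proof of Theorem C

Assume that $S$ has property (Q). In case 1, Lemma 5.2 with $R=\emptyset$ gives a contradiction on the minimal model. In cases 2 and 3 there is no Zariski cycle, so every negative set is log terminal. Let $\eta$ span any extremal ray of the nef cone with $K\cdot\eta>0$.

*Step 1: the ray is isotropic and rational, and contains no semi-ample class.*

Suppose $\eta^2>0$. The curves orthogonal to $\eta$ form a negative set $R$. Write $\eta$ as an ample class plus an effective one. This shows that nefness near $\eta$ is tested on finitely many curves. Hence $\eta\pm v$ is nef for every small $v$ orthogonal to $R$.

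By extremality, $R^\perp=\mathbb R\eta$, and so $K_R\equiv\lambda\eta$. Here $\lambda\eta^2=K\cdot\eta>0$, contrary to Lemma 5.2. Therefore $\eta^2=0$, and the ray is rational by Lemma 5.3. A non-zero semi-ample class on it would define a fibration excluded by Lemma 5.1. This proves case 2.

*Step 2: $\eta+v$ is pseudo-effective for all small $v\in\eta^\perp$.*

Let $\Omega$ be the compact convex set of nef classes of $A$-degree one, and normalise $\eta$ to lie in $\Omega$. Fix $c>0$. By Step 1 and Lemma 5.3, an extreme point $\xi$ with $K\cdot\xi\ge c$ has a positive multiple in $\Lambda^*$ of $A$-degree at most $2/c$. There are finitely many such nef classes, so $\eta$ is isolated among the extreme points.

By the Hodge index theorem, $\eta$ is positive on $\Omega\setminus\{\eta\}$. By compactness it has a positive lower bound on the other extreme points. Thus $\eta+v$ is non-negative on every extreme point of $\Omega$, as required.

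*Step 3: if $\rho\ge3$, then $q=0$ and $\rho=3$.*

Take a small rational $v\in\eta^\perp\setminus\mathbb R\eta$, and let $N_v$ be the negative part of $\eta+v$. The positive part is nef and orthogonal to $\eta$, hence a multiple of $\eta$. So $N_v\equiv v$ modulo $\mathbb R\eta$, and $N_v+N_{-v}$ is numerically a positive multiple of $\eta$.

Let $Z$ be a connected component of $N_v+N_{-v}$, rescaled to be integral. It is of fibre type, and by the Hodge index theorem its class lies on the ray of $\eta$. Its components are negative curves, hence rational.

The Albanese map contracts $Z$. If $q>0$, the pullback of an ample class under this map would be a semi-ample class on the ray of $\eta$. So $q=0$.

Two divisors $Z$ obtained in this way, for any choices of $v$, have equal or disjoint supports. If they were disjoint, suitable multiples would be linearly equivalent and would span a base-point-free pencil, contrary to Step 1. Hence all the $N_v$ are supported on a single $Z$. Its components span $\eta^\perp$, so there are at least $\rho-1$ of them. Since $K\cdot Z>0$, Lemma 5.4 gives $\rho\le3$.

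*Step 4: $\kappa(S)\ne-\infty$.*

A rational surface with $\rho\le3$ has $-K$ effective. By Step 3, the only case left is a geometrically ruled surface over a curve of genus $g\ge1$. Let $F$ be its fibre. In the isotropic basis $F,\eta$ we find
$$8(1-g)=K^2=\frac{2(K\cdot F)(K\cdot\eta)}{F\cdot\eta}<0,$$
so $g\ge2$. Both boundary rays of the positive cone are nef, so every curve is nef.

By Nagata's theorem [11], there is a section $\sigma$ with $\sigma^2\le g$. Put $D=\sigma$ if $\sigma^2>0$, and $D=\sigma+F$ otherwise. Then $D$ is effective, nef and big, with $D^2\le g$. But $\operatorname{ind}(D)=D^2+2-2g\le0$, which contradicts (1.1). ∎

### 5.4 Sharpness

Both examples below are blow-ups $\pi:S\to X$ of a K3 surface, so $-K$ is not pseudo-effective.

**Example: Picard number three**

Let $X$ be a very general quartic with a plane section made of two conics $\bar C_1,\bar C_2$. These generate $\operatorname{Pic}(X)$ (see [12]). Blow up one of their four common points. The exceptional curve $e=K$ and the strict transforms $C_i$ satisfy
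$$e^2=-1,\qquad e\cdot C_i=1,\qquad C_i^2=-3,\qquad C_1\cdot C_2=3 .$$
The classes $Z=C_1+C_2$, $\pi^*(2\bar C_1+\bar C_2)$ and $\pi^*(\bar C_1+2\bar C_2)$ are nef, and each is orthogonal to two of these curves. So $e,C_1,C_2$ generate the Mori cone. No negative set contains both $C_i$, and there is no Zariski cycle.

Choose plane coordinates in which the blown-up point is $(1:1:1)$ and the other three are the coordinate points. The conics are $\sum\alpha_k/x_k=0$ and $\sum\beta_k/x_k=0$, with $\sum\alpha_k=\sum\beta_k=0$. Their tangent lines $\sum\alpha_kx_k$ and $\sum\beta_kx_k$ trivialise $\mathcal O_Z(Z)=\mathcal O_Z(1)(-2e)$ on the two components. The gluing constants at the nodes are $\alpha_k/\beta_k$, so this bundle is not torsion. It follows that $h^0(\mathcal O_{aZ})=1$. Since $q=0$, the divisor $K+aZ$ has no higher cohomology for $a\ge1$.

We check (Q). A big divisor is $D=a_0e+a_1C_1+a_2C_2$ with all $a_i\ge1$. Let $D\in\Sigma_R$.

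- Suppose $e\in R$. Then $P$ is the pullback of the positive part of $\pi_*D$, and $h^0(D)=h^0(\pi_*D)$. This is quasi-polynomial on $\Sigma_R$, by Proposition 4.1 for $X$.
- Suppose $R\subset\{C_1\}$ and $P\cdot C_1=0$. Then
$$P-K-\tfrac13C_1=a_2Z+(a_0-1)(e+\tfrac13C_1).$$
Its intersections with $C_1,C_2,e$ are $0$, $2(a_0-1)$ and $P\cdot e+\frac23$. So it is nef and big if $a_0\ge2$, and it equals $a_2Z$ otherwise. In both cases $h^0(D)=\operatorname{ind}(\lceil P-\frac13C_1\rceil)$, which is $\operatorname{ind}(D)$ when $D$ is nef. The same holds with $C_1$ and $C_2$ exchanged.
- Otherwise $D$ is nef and $D\cdot C_i\ge1$ for both $i$. Then $D-K$ is nef and big if $a_0\ge2$, and it equals $a_1Z$ otherwise. Again $h^0(D)=\operatorname{ind}(D)$.

Hence (Q) holds, and the bound $\rho\ge4$ cannot be lowered.

**Example: arbitrary Picard number**

Let $X$ be an elliptic K3 surface whose Picard group is generated by a section $\sigma$ and the fibre $F$. Blow up $k\ge1$ points of a smooth fibre that are linearly independent in its group law. Let $E\sim F-\sum e_i$ be the strict transform of that fibre. The curves $\sigma,E,e_i$ form a basis of $\operatorname{Pic}(S)$. They generate the Mori cone, since the dual classes $F$, $\sigma+2F$ and $\sigma+2F-e_i$ are nef.

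Write a big divisor in this basis. Its positive part $P=s\sigma+tE+\sum a_ie_i$ has positive coefficients. Nefness says that $t\ge2s$, $t\ge a_i$ and $\sum(t-a_i)\le s$. Moreover $a_i=t$ whenever $a_i\notin\mathbb Z$. Therefore
$$L=\lfloor P\rfloor\sim n\sigma+\tau F-\sum m_ie_i,\qquad \tau\ge2n,\quad m_i\ge0,\quad\sum m_i\le n.\tag{5.1}$$
If $n=0$, then $s$ is fractional, so $t=2s<2$. Also $t\ge1$, since otherwise all coefficients are fractional and $P^2=0$. Thus $L\sim F$, and $h^0(L)=2=\operatorname{ind}(L)$.

Now let $L$ be any class as in (5.1) with $n\ge1$. Then $h^2(L)=0$, because $(K-L)\cdot F<0$. We prove $h^1(L)=0$ by induction on $n$. Blow down the $e_i$ with $m_i=0$. If none remain, $L$ is nef and big on $X$, and we are done. Otherwise $L|_E$ has non-negative degree and is non-trivial, so it suffices to show $h^1(L-E)=0$.

If $n=1$, then $L-E=\sigma+(\tau-1)F$ is the pullback of a reduced connected curve on $X$, and the vanishing holds. If $n\ge2$, then $(L-E)\cdot\sigma\ge-1$, and $L-E-\sigma$ has the form (5.1) with $n-1$ in place of $n$. This completes the induction.

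So (Q) holds with $\rho=k+2$. The hypothesis on Zariski cycles in Theorem C therefore cannot be removed for any $\rho\ge4$.

## 6 Mori dream surfaces and three-folds

Recall that $S$ is of klt Calabi–Yau type if it carries a klt pair $(S,\Theta)$ with $K+\Theta\equiv0$. It is of Fano type if it carries one with $-(K+\Theta)$ ample or, equivalently, one with $-(K+\Theta)$ nef and big. As in Ref. [3], a formula on a chamber must hold for every line bundle whose class lies in it.

**Proof of Theorem D for surfaces.** A Mori dream surface has $q=0$, and its nef divisors are semi-ample. Its closed Mori chambers are the closures of the Zariski chambers, and $P=D_R$ holds on each closure. By (∗) and Corollary 3.2, quasi-polynomiality on them is equivalent to (1.1) for all pseudo-effective $D$.

If $S$ is of either type, minimality gives $\Delta\le\Theta$, and Proposition 4.1 applies.

Conversely, assume (Q). By Theorem C, $-K=P_0+\Delta$ is pseudo-effective. By Proposition 3.3 the support of $\Delta$ is log terminal, so $(S,\Delta)$ is klt. Adding a general effective $\mathbb Q$-divisor equivalent to the semi-ample divisor $P_0$ gives a klt Calabi–Yau pair.

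Assume further that (1.1) holds for all pseudo-effective $D$. If $P_0\equiv0$, then $K+\Delta$ is the positive part of $K+\lceil\Delta\rceil$. This gives $h^0(K)=\operatorname{ind}(K)$, so $q=1$, which is false. If $P_0\not\equiv0$ and $P_0^2=0$, then $K\cdot P_0=0$. On integral multiples of $P_0$ the index is then constant while $h^0$ is unbounded, again a contradiction. So $P_0$ is big, and $S$ is of Fano type. ∎

**Example: a three-fold**

On $\mathbb P^2$, define a rank two bundle $V$ by
$$0\to\mathcal O(-5)\xrightarrow{(x_1^2,\,x_2^5,\,x_3^5)}\mathcal O(-3)\oplus\mathcal O\oplus\mathcal O\to V\to0 .$$
Let $X$ be the smooth three-fold $\mathbb P(V)$, so that $H^0(\mathcal O_X(a,b))=H^0(S^bV(a))$. Take symmetric powers of the sequence, and use that line bundles on $\mathbb P^2$ have no first cohomology. This gives the Cox ring
$$\mathbb C[x_1,x_2,x_3,y_1,y_2,y_3]\big/(y_1x_1^2+y_2x_2^5+y_3x_3^5),$$
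with $\deg x_i=(1,0)$, $\deg y_1=(3,1)$ and $\deg y_2=\deg y_3=(0,1)$.

The class $(3,1)$ is base-point-free and is trivial on the curve $x_1=y_2=y_3=0$. So the Mori chambers are $a\ge3b\ge0$ and $0\le a\le3b$. Counting monomials modulo the relation gives, for $a,b\ge0$,
$$h^0(\mathcal O_X(a,b))=(b+1)\binom{a+2}{2}+\sum_{j=1}^{\min(b,\lfloor a/3\rfloor)}(b-j+1)(2a-6j+1).$$
This is a quasi-polynomial on each closed chamber.

Where $x=0$ and all $y_i\ne0$, the spectrum of the Cox ring has the transversal singularity $x_1^2+x_2^5+x_3^5=0$. It is not log canonical, because $\frac12+\frac15+\frac15<1$. Kawamata and Okawa [13] proved that a Mori dream space of Calabi–Yau type has a log canonical Cox ring. Hence $X$ is neither of Calabi–Yau type nor of Fano type. This completes the proof of Theorem D.

## 7 Conclusions

On a surface there is only one candidate for a formula for $h^0$ adapted to the Zariski chambers, namely the index of $\lfloor P\rfloor$. When $\rho\ge4$ and there is no Zariski cycle, its validity is decided by a single Zariski decomposition: $-K$ must be pseudo-effective, and its negative part must have coefficients below one.

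**Outlook**

Our classification leaves open two kinds of surface, both with $-K$ not pseudo-effective. These are the surfaces containing a Zariski cycle, and those with $\rho\in\{2,3\}$ and $\kappa\in\{0,1\}$ that carry a nef class which is not numerically semi-ample. Section 5.4 shows that property (Q) occurs in both kinds, and we do not have a complete list. For three-folds, Section 6 shows that the corresponding class is strictly larger than Calabi–Yau type even among Mori dream spaces. It would be interesting to identify it.
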